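\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\st}{\le_{\rm st}}
\newcommand{\bd}{\bar\theta}
\DeclareMathOperator*{\essinf}{ess\text{-}inf}

\begin{document}

\title{Risk aggregation and stochastic dominance under negative dependence: the exact class of distributions}
\author{Claude}
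\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all distributions for which every weighted average of negatively lower orthant dependent copies dominates a single copy in stochastic order. The criterion involves only the distribution function. It rests on a best-possible bound for the sum of two negatively quadrant dependent random variables. The resulting class strictly contains the class of Chen and Shneer, and agrees with it among distributions with a non-increasing density. It also has members that are neither inverted subadditive nor super-Cauchy, the two largest classes studied under independence. For the half-Cauchy distribution, the dominance holds under independence but can fail under negative dependence. For super-Pareto risks, identically distributed or not, pairwise negative dependence suffices.
\end{abstract}

\section{Introduction}

Pooling losses with infinite mean can make a position worse at every probability level. For certain distributions $F$, if $X,X_1,\dots,X_n\sim F$ and the $X_i$ are independent, then
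\begin{equation}\label{eq:SD}
X\st\theta_1X_1+\dots+\theta_nX_n\quad\text{for all positive $\theta_1,\dots,\theta_n$ with sum $1$,}\tag{SD}
\end{equation}
where $\st$ is the usual stochastic order. This was shown by \cite{I05} for positive stable laws and by \cite{CEW25} for super-Pareto distributions. According to \cite{CLW26}, the two maximal classes studied so far in the independent case are the inverted subadditive class of \cite{ALO25} and the super-Cauchy class of \cite{M25}. Definitions are recalled in Sections \ref{sec:ext} and \ref{sec:comp}.

Less is known for dependent risks. \cite{CEW25} allowed weak negative association. The main theorem of \cite{CS24} gives \eqref{eq:SD} for all negatively lower orthant dependent (NLOD) random variables whose common distribution lies in
$$
\cH=\{F:\ \essinf F=0\text{ and }h_F(t)=-\log F(1/t)\text{ is subadditive on }(0,\infty)\}.
$$
To our knowledge, no larger class has been obtained under this dependence assumption. Chen and Shneer asked how far their condition is from optimal, and which conditions are necessary.

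This paper answers that question for NLOD risks. In Section \ref{sec:sum}, we find the largest possible value of $\p(X+Y\le x)$ for a negatively quadrant dependent pair with arbitrary given marginals (Theorem \ref{thm:bound}). In Section \ref{sec:main}, we use it to define a class $\cN$, and prove that \eqref{eq:SD} holds for all NLOD vectors with marginal $F$ \emph{if and only if} $F\in\cN$ (Theorem \ref{thm:main}). No continuity or lower bound on the support is assumed. The class $\cN$ is strictly larger than $\cH$, but for distributions with a non-increasing density the two coincide (Theorem \ref{thm:H}). The definition of $\cN$ involves an infimum over partitions, and we show that their size cannot be bounded (Proposition \ref{prop:blocks}).

Section \ref{sec:ext} allows different marginals, and shows that for super-Pareto risks a condition on pairs is enough (Theorem \ref{thm:pair}). Section \ref{sec:comp} relates the results to earlier work, and Section \ref{sec:con} lists what remains open. The proofs of Propositions \ref{prop:closure} and \ref{prop:blocks} and the calculations for Example \ref{ex:line} are in the appendices.

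\subsection{Notation, conventions and definitions}

Since $\cH$ contains distributions with an atom at $\infty$, we let random variables take values in $(-\infty,\infty]$. For a distribution function $F$, put $F(-\infty)=0$, $F(\infty)=\lim_{t\to\infty}F(t)$, and $F^{-1}(u)=\inf\{t\in\R:F(t)\ge u\}$, with $\inf\emptyset=\infty$. If $X\sim F$ and $\theta>0$, the distribution function of $\theta X$ is written $F^{[\theta]}(t)=F(t/\theta)$. Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The set of vectors $\bd\in(0,1)^n$ with sum $1$ is $\Delta_n^+$. The class $\cH_s$ consists of those $F\in\cH$ for which $h_F$ is strictly subadditive.

\begin{definition}
We write $X\st Y$ if $\p(Y\le x)\le\p(X\le x)$ for every real $x$, and $X<_{\rm st}Y$ if moreover the inequality is strict for every real $x>\essinf X$.
\end{definition}

\begin{definition}[\citealp{L66,BSS82}]
The random variables $X_1,\dots,X_n$ are \emph{NLOD} if $\p(X_i\le x_i\text{ for all }i)\le\prod_{i}\p(X_i\le x_i)$ for all real $x_1,\dots,x_n$. An NLOD pair is called \emph{negatively quadrant dependent} (NQD).
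\end{definition}

\section{Some observations on negatively dependent sums}\label{sec:sum}

A \emph{partition} is a finite sequence $-\infty=t_0<t_1<\dots<t_k=\infty$. It has $k$ \emph{blocks} $(t_{j-1},t_j]$ and \emph{cut points} $t_1,\dots,t_{k-1}$. For distribution functions $F,G$ and $x\in\R$, define
\begin{equation}\label{eq:box}
(F\boxplus G)(x)=\inf\sum_{j=1}^kF(t_j)\,G(x-t_{j-1}),
\end{equation}
where the infimum is over all partitions. We call the sum the \emph{cost} of the partition, and its $j$th term the cost of the $j$th block. Each partition describes a cover of the half-plane $\{(s,t):s+t\le x\}$ by lower quadrants.

\begin{lemma}\label{lem:cover}
Let $X,Y$ be random variables, $E$ an event, $c\ge0$, and $F,G$ distribution functions. If $\p(E,\,X\le s,\,Y\le t)\le cF(s)G(t)$ for all real $s,t$, then $\p(E,\,X+Y\le x)\le c\,(F\boxplus G)(x)$ for all real $x$.
\end{lemma}

\begin{proof}
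Fix a partition. If $X+Y\le x$, then $X$ and $Y$ are finite and $X$ lies in some block $(t_{j-1},t_j]$. Thus $X\le t_j$ and $Y\le x-t_{j-1}$. The part of $E$ on which $X,Y$ are finite and satisfy these two inequalities has probability at most $cF(t_j)G(x-t_{j-1})$, where infinite arguments are handled by monotone limits. Sum over $j$ and take the infimum.
\end{proof}

The key fact is that this elementary bound is attained.

\begin{theorem}\label{thm:bound}
For all distribution functions $F,G$ and all $x\in\R$,
$$
\max\{\p(X+Y\le x):\ X\sim F,\ Y\sim G,\ (X,Y)\text{ is NQD}\}=(F\boxplus G)(x).
$$
The maximum is attained by $(F^{-1}(U),G^{-1}(V))$ for some NQD pair $(U,V)$ of standard uniform random variables.
\end{theorem}

\begin{proof}
Lemma \ref{lem:cover} gives the upper bound. Let $m=(F\boxplus G)(x)\in[0,1]$. We construct a pair that attains $m$.

\emph{Step 1: partial costs.} Put $M(-\infty)=0$. For $t\in(-\infty,\infty]$, let $M(t)$ be the infimum of the sum in \eqref{eq:box} over finite sequences $-\infty=t_0<\dots<t_k=t$. Stopping a sequence at an earlier point does not increase the sum, so $M$ is non-decreasing. Also $M(\infty)=m$, and a single block gives $M\le F$. Moreover,
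\begin{equation}\label{eq:M}
M(t)\le M(s)+F(t)G(x-s),\qquad s\in\R,\ t\in[-\infty,\infty].
\end{equation}
For $t>s$ this follows by appending the block $(s,t]$, and for $t\le s$ by monotonicity.

\emph{Step 2: two conjugate functions.} For $a,b\in[0,1]$, define
$$
B(b)=\inf_{t\in[-\infty,\infty]}\{m-M(t)+bF(t)\},\qquad A(a)=\inf_{b\in[0,1]}\{m-B(b)+ab\}.
$$
Both are infima of affine functions with slopes in $[0,1]$. Hence they are concave, non-decreasing and $1$-Lipschitz. Clearly $B(0)=0$. Since $M\le F$, with equality at $-\infty$, we have $B(1)=m$. It follows that $A(0)=0$ and, because $B(b)\le b$ with equality at $0$, that $A(1)=m$. Concavity gives $A(a)\ge ma$ and $B(b)\ge mb$. Together with the definition of $A$, this yields
\begin{equation}\label{eq:AB}
m(a+b-1)\le A(a)+B(b)-m\le ab.
\end{equation}
Let $s\in\R$. By \eqref{eq:M}, $B(G(x-s))\ge m-M(s)$. Since $B(b)\le m-M(s)+bF(s)$ for all $b$, we also have $A(F(s))\ge M(s)$. Therefore
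\begin{equation}\label{eq:line}
A(F(s))+B(G(x-s))\ge m,\qquad s\in\R.
\end{equation}

\emph{Step 3: the dependence structure.} The functions $A_1(a)=a-A(a)$ and $B_1(b)=b-B(b)$ are continuous and non-decreasing, and run from $0$ to $1-m$. For $\varphi\in\{A,B,A_1,B_1\}$, let $\varphi^{-1}(z)=\min\{a\in[0,1]:\varphi(a)\ge z\}$, so that $\varphi^{-1}(z)\le a$ exactly when $z\le\varphi(a)$. With $Z$ uniform on $(0,1)$, set
$$
(U,V)=\begin{cases}\big(A^{-1}(Z),\,B^{-1}(m-Z)\big),&Z<m,\\ \big(A_1^{-1}(Z-m),\,B_1^{-1}(1-Z)\big),&Z\ge m.\end{cases}
$$
Write $\alpha=A(a)+B(b)-m$ and $\gamma=a+b-1$. Then
\begin{align*}
\p(U\le a,V\le b)&=\p\big(m-B(b)\le Z\le A(a)\big)+\p\big(1-B_1(b)\le Z\le m+A_1(a)\big)\\
&=\alpha_++(\gamma-\alpha)_+=\max\{0,\alpha,\gamma-\alpha,\gamma\}.
\end{align*}
Taking $b=1$ or $a=1$ shows that $U$ and $V$ are uniform. We have $\gamma\le ab$, and \eqref{eq:AB} gives $\alpha\le ab$ and $\gamma-\alpha\le(1-m)\gamma\le ab$. Hence $(U,V)$ is NQD, and so is $(X,Y)=(F^{-1}(U),G^{-1}(V))$.

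\emph{Step 4: the sum.} Suppose that $Z<m$, and let $s<X$ be real. Then $U>F(s)$, so $Z>A(F(s))$. By \eqref{eq:line}, $m-Z<B(G(x-s))$. Thus $V\le G(x-s)$, that is, $Y\le x-s$. This holds for all real $s<X$, and $Y>-\infty$, so $X$ is finite and $X+Y\le x$. Hence $\p(X+Y\le x)\ge m$.
\end{proof}

For non-negative risks, the simplest cover is often the best one.

\begin{proposition}\label{prop:product}
Suppose that $F$ and $G$ vanish on $(-\infty,0)$.
\begin{enumerate}
\item $(F\boxplus G)(x)\le F(x)G(x)$ for all $x\in\R$.
\item If $F(t)/t$ and $G(t)/t$ are non-increasing on $(0,\infty)$, then equality holds for all $x>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $x<0$, the single cut point $x/2$ gives cost $0$. For $x\ge0$, the cut points $-\varepsilon$ and $x+\varepsilon$ give cost $F(x+\varepsilon)G(x+\varepsilon)$. Let $\varepsilon\downarrow0$.

(ii) Given a partition, let $\tau_j=\min\{(t_j/x)_+,1\}$, so that $\tau_0=0$ and $\tau_k=1$. Then $F(t_j)\ge\tau_jF(x)$ and $G(x-t_{j-1})\ge(1-\tau_{j-1})G(x)$. As $\tau_j(1-\tau_{j-1})\ge\tau_j-\tau_{j-1}$, the cost is at least $F(x)G(x)$.
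\end{proof}

\section{The exact class of distributions and stochastic dominance}\label{sec:main}

\subsection{The class and its properties}

For $\theta\in(0,1)$ and $x\in\R$, let
\begin{equation}\label{eq:W}
W_F(\theta,x)=\big(F^{[\theta]}\boxplus F^{[1-\theta]}\big)(x)=\inf\sum_{j=1}^kF\Big(\frac{t_j}{\theta}\Big)F\Big(\frac{x-t_{j-1}}{1-\theta}\Big).
\end{equation}
Theorem \ref{thm:bound} shows that $W_F(\theta,x)=W_F(1-\theta,x)$.

\begin{definition}
The class $\cN$ consists of all $F$ such that $W_F(\theta,x)\le F(x)$ for all $\theta\in(0,1)$ and $x\in\R$. We write $F\in\cN_s$ if moreover the inequality is strict whenever $x>\essinf F$.
\end{definition}

A distribution with $\essinf F=0$ is in $\cH$ exactly when
\begin{equation}\label{eq:H}
F(x/\theta)\,F(x/(1-\theta))\le F(x)
\end{equation}
for all $\theta\in(0,1)$ and $x>0$. By Proposition \ref{prop:product} (i), $\cH\subseteq\cN$ and $\cH_s\subseteq\cN_s$. One more cut point already shows that \eqref{eq:H} is not needed everywhere.

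\begin{proposition}\label{prop:suff}
Let $\essinf F=0$. If \eqref{eq:H} holds for all $\theta\in(0,1)$ and $x>0$ with $F(x/\theta)+F(x/(1-\theta))>1$, then $F\in\cN$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:product} (i) covers $x\le0$ and the pairs $(\theta,x)$ satisfying \eqref{eq:H}. For the remaining pairs, use the cut points $-\varepsilon$, $\theta x$ and $x+\varepsilon$. As $\varepsilon\downarrow0$, the cost tends to $F(x)\{F(x/\theta)+F(x/(1-\theta))\}\le F(x)$.
\end{proof}

\begin{example}\label{ex:simple}
Let $\essinf F=0$ and $h_F(t)=\min\{t,1\}+(t-3)_+$. Since $h_F(6)>2h_F(3)$, we have $F\notin\cH$. If $F(1/s)+F(1/t)>1$, then one of $s,t$, say $s$, is less than $1$. As $h_F$ is $1$-Lipschitz, $h_F(s+t)\le s+h_F(t)=h_F(s)+h_F(t)$. Hence $F\in\cN$ by Proposition \ref{prop:suff}.
\end{example}

\begin{proposition}\label{prop:closure}
For distributions of real-valued random variables, the following hold.
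\begin{enumerate}
\item If $X\sim F\in\cN$ and $f:\R\to\R$ is non-decreasing and convex, then the distribution of $f(X)$ is in $\cN$.
\item If $F_1,F_2,\ldots\in\cN$ converge weakly to $F$, then $F\in\cN$.
\item If $F,G\in\cN$, then $FG\in\cN$.
\end{enumerate}
\end{proposition}

Members of $\cN$ need not be bounded below.

\begin{example}\label{ex:line}
For $K>0$, let $\Phi_K=\exp(-K\psi)$, where
$$
\psi(x)=1-x/8\ \text{ for }x\le0,\qquad \psi(x)=(1+x)^{-1/4}\ \text{ for }x\ge0.
$$
Then $\Phi_{16}\in\cN_s$; see Appendix \ref{app:ex}. If $X\sim\Phi_{16}$ and $L>0$, then $(X+L)_+$ has essential infimum $0$, and its distribution is in $\cN$ by Proposition \ref{prop:closure} (i).
\end{example}

In both examples, partitions with at most four blocks suffice. One may hope that a fixed number of blocks always does, which would give a shorter description of $\cN$. This is false.

\begin{proposition}\label{prop:blocks}
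There exist a continuous $F\in\cN$, $\theta\in(0,1)$ and $x\in\R$ with the following property. For every $k$, the infimum in \eqref{eq:W} over partitions with at most $k$ blocks is strictly larger than $F(x)$.
\end{proposition}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For $X\sim F$, the following are equivalent.
\begin{enumerate}
\item $F\in\cN$.
\item For all $n\ge2$, all NLOD random variables $X_1,\dots,X_n\sim F$ and all $\bd\in\Delta_n^+$,
$$X\st\theta_1X_1+\dots+\theta_nX_n.$$
\item Statement (ii) holds for $n=2$.
\end{enumerate}
The same equivalence holds with $\cN_s$ and $<_{\rm st}$ in place of $\cN$ and $\st$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). By Theorem \ref{thm:bound}, $W_F(\theta,x)$ equals $\p(\theta X_1+(1-\theta)X_2\le x)$ for some NQD pair with marginals $F$. Hence (iii) implies (i), also in the strict version.

Assume (i). Let $s_k=\theta_1+\dots+\theta_k$ and $T_k=\sum_{i\le k}\theta_iX_i/s_k$. We prove by induction on $k\in[n]$ that, for all real $x,x_{k+1},\dots,x_n$,
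\begin{equation}\label{eq:ind}
\p(T_k\le x,\ X_i\le x_i\text{ for all }i>k)\le F(x)\prod_{i>k}F(x_i).
\end{equation}
For $k=1$, this is the NLOD property. Suppose that \eqref{eq:ind} holds for some $k<n$. Put $\lambda=s_k/s_{k+1}$, so that $T_{k+1}=\lambda T_k+(1-\lambda)X_{k+1}$. Let $E=\{X_i\le x_i\text{ for all }i>k+1\}$ and $c=\prod_{i>k+1}F(x_i)$. By \eqref{eq:ind}, for all real $s,t$,
$$
\p\big(E,\ \lambda T_k\le s,\ (1-\lambda)X_{k+1}\le t\big)\le cF^{[\lambda]}(s)F^{[1-\lambda]}(t).
$$
Lemma \ref{lem:cover} gives $\p(E,\,T_{k+1}\le x)\le c\,W_F(\lambda,x)\le cF(x)$, which is \eqref{eq:ind} for $k+1$. The last step of the induction reads
$$
\p(\theta_1X_1+\dots+\theta_nX_n\le x)\le W_F(1-\theta_n,x)\le F(x).
$$
This proves (ii), and also its strict version when $F\in\cN_s$.
\end{proof}

\begin{remark}[Other notions of negative dependence]
For real-valued random variables, negative association implies NLOD, and every NQD pair is negatively associated \citep{JP83}. Theorem \ref{thm:main} therefore remains true if NLOD is replaced by negative association, or by any notion between the two, such as weak negative association or negative orthant dependence. The class $\cN$ is the same in all these cases.
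\end{remark}

\begin{remark}[Value-at-Risk]
Stochastic order is equivalent to the ordering of all quantiles. Thus $\cN$ is exactly the set of marginals for which Value-at-Risk is superadditive at every level, for all weights, on every identically distributed NLOD portfolio. In the terminology of \cite{CLW26}, this is weighted universal VaR superadditivity.
\end{remark}

\subsection{When subadditivity is necessary}

The next result locates $\cH$ inside $\cN$. Part (i) applies to every distribution on $[0,\infty)$ with a non-increasing density.

\begin{theorem}\label{thm:H}
Let $\essinf F=0$.
\begin{enumerate}
\item If $F(t)/t$ is non-increasing on $(0,\infty)$, then $F\in\cN$ if and only if $F\in\cH$.
\item In general, $F\in\cH$ if and only if $F^\beta\in\cN$ for all $\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:product} (ii), $W_F(\theta,x)$ equals the left side of \eqref{eq:H} for $x>0$. The claim follows, since $\cH\subseteq\cN$.

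(ii) If $F\in\cH$, then $F^\beta\in\cH\subseteq\cN$. For the converse, fix $\theta\in(0,1)$ and $0<\varepsilon<x$. Let $\kappa=F(\varepsilon/\theta)F(\varepsilon/(1-\theta))>0$, and choose $\beta>0$ with $2\kappa^\beta>1$. Consider any partition in the definition of $W_{F^\beta}(\theta,x+\varepsilon)$. If it has a cut point in $[\varepsilon,x]$, then each of the two adjacent blocks costs at least $\kappa^\beta$, and the total cost exceeds $1$. Otherwise, some block has $t_{j-1}<\varepsilon$ and $t_j>x$, and costs at least $\{F(x/\theta)F(x/(1-\theta))\}^\beta$. In both cases the total cost is at least this last quantity. Since $F^\beta\in\cN$, we get $F(x/\theta)F(x/(1-\theta))\le F(x+\varepsilon)$. Letting $\varepsilon\downarrow0$ gives \eqref{eq:H}.
\end{proof}

\section{Non-identically distributed and pairwise dependent risks}\label{sec:ext}

For different marginals, we follow \cite{CS24} and compare the weighted average with a generalized mean of the marginals. For $r\ne0$, let $M_r^{\bd}(u_1,\dots,u_n)=(\sum_i\theta_iu_i^r)^{1/r}$, and let $M_0^{\bd}(u_1,\dots,u_n)=\prod_iu_i^{\theta_i}$. These are extended to $[0,1]^n$ by continuity. They are non-decreasing in $r$, strictly so when the $u_i$ are positive and not all equal \citep[Theorem 16]{HLP34}. The relation of interest, for $X_i\sim F_i$, is
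\begin{equation}\label{eq:mean}
X\st\theta_1X_1+\dots+\theta_nX_n,\qquad\text{where }X\sim M_r^{\bd}(F_1,\dots,F_n).
\end{equation}

\begin{proposition}\label{prop:family}
Let $r\in\R$, and let $\mathcal F$ be a set of distribution functions containing $M_r^{(\theta,1-\theta)}(F,G)$ for all $F,G\in\mathcal F$ and $\theta\in(0,1)$. Then \eqref{eq:mean} holds for all $n$, all $\bd\in\Delta_n^+$ and all NLOD vectors with marginals in $\mathcal F$ if and only if
$$
F^{[\theta]}\boxplus G^{[1-\theta]}\le M_r^{(\theta,1-\theta)}(F,G)\qquad\text{for all }F,G\in\mathcal F\text{ and }\theta\in(0,1).
$$
\end{proposition}

\begin{proof}
Necessity follows from Theorem \ref{thm:bound}. For sufficiency, use the notation from the proof of Theorem \ref{thm:main}. Let $G_k$ be the $r$-mean of $F_1,\dots,F_k$ with weights $\theta_i/s_k$. Then $G_{k+1}=M_r^{(\lambda,1-\lambda)}(G_k,F_{k+1})$, so every $G_k$ is in $\mathcal F$. The same induction proves \eqref{eq:ind} with right side $G_k(x)\prod_{i>k}F_i(x_i)$.
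\end{proof}

For a smaller class of marginals, the dependence assumption can be relaxed. Call $X_1,\dots,X_n$ \emph{pairwise NQD} if $(X_i,X_j)$ is NQD whenever $i\ne j$. For real-valued random variables, this is implied by NLOD and by pairwise independence. If $\essinf F=0$, write $O_F(x)=(1-F(x))/F(x)$ for $x>0$.

\begin{theorem}\label{thm:pair}
Let $X_1,\dots,X_n$ be pairwise NQD, with $X_i\sim F_i$ and $\essinf F_i=0$, and let $\bd\in\Delta_n^+$.
\begin{enumerate}
\item If $F_1=\dots=F_n=F$ and $t\mapsto O_F(1/t)$ is subadditive, then \eqref{eq:SD} holds.
\item If $xO_{F_i}(x)$ is non-decreasing for each $i$, then \eqref{eq:mean} holds for all $r\ge-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By right-continuity, it is enough to compare the distribution functions at $x>0$. Let $I_i$ be the indicator of $\{\theta_iX_i>x\}$, and let $p_i=\E(I_i)<1$. Put
$$
R=\sum_{i=1}^n\frac{p_i}{1-p_i}=\sum_{i=1}^nO_{F_i}(x/\theta_i),\qquad N=1+\sum_{i=1}^n\frac{p_i-I_i}{1-p_i}.
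$$
The $I_i$ have non-positive covariances, so $\E(N^2)\le1+R$. If $\sum_i\theta_iX_i\le x$, then every $I_i$ vanishes and $N=1+R$. By Markov's inequality,
$$
\p\Big(\sum_{i=1}^n\theta_iX_i\le x\Big)\le\frac{\E(N^2)}{(1+R)^2}\le\frac1{1+R}.
$$
In case (i), $R\ge O_F(x)$, so the bound is at most $F(x)$. In case (ii), $O_{F_i}(x/\theta_i)\ge\theta_iO_{F_i}(x)$, so $1+R\ge\sum_i\theta_i/F_i(x)$. The bound is then at most $M_{-1}^{\bd}(F_1(x),\dots,F_n(x))$, and monotonicity in $r$ finishes the proof.
\end{proof}

\begin{example}[Super-Pareto distributions]
Let $\p(Y\le y)=y/(1+y)$ for $y\ge0$. The distribution $F$ of $f(Y)$ is \emph{super-Pareto} if $f$ is non-decreasing, convex and non-constant, with $f(0)=0$. Then $O_F=1/g$, where $g(x)=\sup\{y\ge0:f(y)\le x\}$ is concave and non-negative. Hence $xO_F(x)$ is non-decreasing. Equivalently, $O_F(1/t)/t$ is non-increasing, which implies subadditivity. Both parts of Theorem \ref{thm:pair} thus apply.

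The value $r=-1$ is optimal. Take $X_1=Y$ and $X_2=\varepsilon Y'$, where $Y'$ is an independent copy of $Y$. For $x>0$, as $\varepsilon\downarrow0$,
$$
\p(\theta_1X_1+\theta_2X_2\le x)\to(1+\theta_1/x)^{-1}=M_{-1}^{\bd}(F_1(x),1).
$$
For $r<-1$, this limit is strictly larger than $M_r^{\bd}(F_1(x),1)$. So \eqref{eq:mean} fails for small $\varepsilon$.
\end{example}

\section{Comparison with existing results}\label{sec:comp}

We begin with negatively dependent risks. Since $\cH\subsetneq\cN$ and $\cH_s\subseteq\cN_s$, Theorem \ref{thm:main} contains Theorem 1 of \cite{CS24}, and no further enlargement of the class is possible. Their proof corresponds to the cover in Proposition \ref{prop:product} (i). Theorem \ref{thm:pair} (i) replaces weak negative association by pairwise NQD in the non-strict dominance result of \cite{CEW25}. Theorem 2 of \cite{CS24} proves \eqref{eq:mean} for NLOD super-Fr\'echet risks and $r\ge0$. For the super-Pareto subclass, Theorem \ref{thm:pair} (ii) weakens the dependence assumption and gives the optimal range of $r$. Sufficient conditions for VaR superadditivity with different marginals are given by \cite{Mo25} and \cite{CLW26}, and a comparison with mixtures of independent risks by \cite{V25}.

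We turn to independent risks. A distribution $F$ on $[0,\infty)$ is \emph{inverted subadditive} if $1-F(1/t)$ is subadditive. A distribution $F$ is \emph{super-Cauchy} if $F^{-1}\circ C$ is convex, where $C$ is the standard Cauchy distribution function. Either property implies \eqref{eq:SD} under independence \citep{ALO25,M25}. The next example shows that neither theorem extends to negative dependence.

\begin{example}[Half-Cauchy distribution]\label{ex:cauchy}
Let $F(x)=(2/\pi)\arctan x$ for $x\ge0$. It is inverted subadditive, because $1-F(1/t)=F(t)$ is concave, and it is super-Cauchy \citep{M25}. By Theorem \ref{thm:bound} and Proposition \ref{prop:product} (ii), for each $x>0$ there is an NQD pair with marginals $F$ and $\p((X_1+X_2)/2\le x)=F(2x)^2$. From $F(x)=1-2/(\pi x)+O(x^{-3})$, we obtain
$$
F(2x)^2-F(x)=\frac1{\pi^2x^2}+O(x^{-3}),
$$
which is positive for large $x$. Thus $F\notin\cN$.
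\end{example}

Conversely, $\cN$ is not contained in the union of these two classes. Let $X\sim\Phi=\Phi_{16}$ as in Example \ref{ex:line}, and consider $(X+L)_+$ for $L>0$. The density of $\Phi$ doubles at $0$, so the slope of $(\Phi^{-1}\circ C+L)_+$ halves at the corresponding point. Hence $(X+L)_+$ is not super-Cauchy. If it were inverted subadditive, subadditivity at $1/L=1/(2L)+1/(2L)$ would give $1-\Phi(0)\le2(1-\Phi(L))$, which is false for large $L$. So Theorem \ref{thm:main} goes beyond both classes even for independent non-negative risks.

The necessary conditions known to us concern special families of independent risks. See \cite{CHSZ25} for compound Poisson, \cite{ZZSH25} for compound binomial and \cite{M26} for discrete distributions. Infinitely divisible distributions are studied by \cite{LM26}. Under independence, reduction to two summands is immediate from closure of stochastic order under convolution, as used by \cite{CHSZ25}. Under NLOD, the induction \eqref{eq:ind} takes its place.

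Finally, Theorem \ref{thm:bound} is an NQD counterpart of the bounds of \cite{Ma81} and \cite{R82}, which assume nothing about dependence and correspond to one cut point. \cite{EHJ03} use a lower bound on the copula, whereas NQD is an upper bound. Bounding such probabilities by rectangles and duality appears in \cite{LR19} and \cite{BKLP17}. Step 2 of our proof uses the double conjugation familiar from optimal transport. We are not aware of an earlier proof that \eqref{eq:box} is attained. The estimate in the proof of Theorem \ref{thm:pair} is a classical weighted second-moment bound; see \cite{G66}.

\section{Conclusion}\label{sec:con}

For identically distributed NLOD risks, \eqref{eq:SD} is now characterized completely. It is decided by pairs, through the inequality $W_F\le F$. For non-increasing densities, this inequality is the subadditivity condition of Chen and Shneer.

Three questions are not settled here. First, we do not give an explicit description of the distributions satisfying \eqref{eq:SD} under independence alone. By Example \ref{ex:cauchy}, they form a strictly larger class than $\cN$. Second, Theorem \ref{thm:pair} is only a sufficient condition, and we do not know the exact class under pairwise NQD. Third, we do not have a best-possible bound like Theorem \ref{thm:bound} for three or more NLOD summands, although Theorem \ref{thm:main} does not need one.

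\appendix

\section{Proof of Proposition \ref{prop:closure}}

By Theorem \ref{thm:bound}, $F\in\cN$ if and only if
\begin{equation}\label{eq:cop}
F^{-1}(U)\st\theta F^{-1}(U)+(1-\theta)F^{-1}(V)
\end{equation}
for all $\theta\in(0,1)$ and all NQD pairs $(U,V)$ of standard uniform random variables.

(i) The quantile function of $f(X)$ is $f\circ F^{-1}$ almost everywhere. Apply $f$ to both sides of \eqref{eq:cop} and use convexity, as in Proposition 1 (iv) of \cite{CS24}.

(ii) We have $F_n^{-1}\to F^{-1}$ almost everywhere. Stochastic order is preserved under convergence in distribution, so \eqref{eq:cop} passes to the limit.

(iii) Fix $\theta$ and $x$, and take one partition for $F$ and one for $G$. Each block of their common refinement is the intersection of one block from each, and different blocks come from different pairs. Its cost for $FG$ is at most the product of the costs of these two blocks. Summing gives $W_{FG}\le W_FW_G\le FG$. \qed

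\section{Calculations for Example \ref{ex:line}}\label{app:ex}

Let $F=\Phi_K$. By symmetry, assume $\theta\le1/2$, and put $\rho=\theta/(1-\theta)\le1$. For $r>0$, the cut points $\theta(x-r)$ and $\theta(x+r/\rho)$ give
\begin{equation}\label{eq:three}
W_F(\theta,x)\le2F(x-r)+F(x+\rho r)F(x+r/\rho).
\end{equation}
Let $w=1+x_+$, $\lambda=2/\sqrt\rho\ge2$, $r=\lambda w$ and $\delta=\sqrt\rho/w\in(0,1]$. Then
\begin{align*}
\psi(x-r)-\psi(x)&\ge(\lambda-1)w/8\ge1/(8\delta),\\
\psi(x)-\psi(x+\rho r)&\le\rho r\,w^{-5/4}/4=\sqrt\rho\,w^{-1/4}/2,\\
\psi(x+r/\rho)&\ge w^{-1/4}(1+\lambda/\rho)^{-1/4}\ge w^{-1/4}(4\rho^{-3/2})^{-1/4}\ge\sqrt\rho\,w^{-1/4}/\sqrt2.
\end{align*}
The first line is immediate for $x\le0$. For $x>0$, it follows from $x-r\le-(\lambda-1)w$ and $\psi(x)\le1$. The second line holds because $\psi$ has Lipschitz constant $w^{-5/4}/4$ on $[x,\infty)$. The third uses $\psi(x+r/\rho)\ge\psi(x_++r/\rho)$. Since $1/\sqrt2-1/2>1/5$ and $w^{-1/4}\ge1/w$, inequality \eqref{eq:three} yields
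\begin{equation}\label{eq:delta}
W_F(\theta,x)/F(x)\le2e^{-K/(8\delta)}+e^{-K\delta/5}.
\end{equation}
On $(0,1]$, we have $e^{-2/\delta}\le e^{-2}\delta$ and, by convexity, $e^{-3\delta}\le1-(1-e^{-3})\delta$. For $K=16$, the right side of \eqref{eq:delta} is therefore at most $1-(1-e^{-3}-2e^{-2})\delta<1$. Hence $\Phi_{16}\in\cN_s$.

\section{Proof of Proposition \ref{prop:blocks}}

Let $K^*=\inf\{K>0:\Phi_K\in\cN\}$, so that $K^*\le16$. We first show that $K^*>0$. If $X\sim\Phi_K$, then as $K\downarrow0$ the distribution of $KX$ converges weakly to $\min\{e^{y/8},1\}$. If $K^*=0$, this limit would be in $\cN$ by Proposition \ref{prop:closure}. One random variable with this distribution would then be stochastically smaller than the average of two independent copies. The two have the same finite mean, so they would have the same distribution. This is impossible, because their variances differ. Thus $K^*>0$, and $F=\Phi_{K^*}\in\cN$ by Proposition \ref{prop:closure} (ii).

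Take $K_n\in[K^*/2,K^*)$ with $K_n\to K^*$. There are $\theta_n\le1/2$ and $x_n$ such that $W_{\Phi_{K_n}}(\theta_n,x_n)>\Phi_{K_n}(x_n)$. For $K\ge K^*/2$, the right side of \eqref{eq:delta} is less than $1$ for all small $\delta$, uniformly in $K$. Hence $\theta_n$ is bounded away from $0$, and $x_n$ is bounded above. For $x<0$ with $|x|$ large, \eqref{eq:three} with $r=\sqrt{|x|}$ gives
$$
W_{\Phi_K}(\theta,x)/\Phi_K(x)\le2e^{-Kr/8}+\exp\big(-K\{|x|-(\rho+1/\rho)r\}/8\big).
$$
This tends to $0$ as $x\to-\infty$, uniformly for $K\ge K^*/2$ and $\rho$ bounded away from $0$. So $x_n$ is also bounded below. Along a subsequence, $(\theta_n,x_n)\to(\theta,x)\in(0,1/2]\times\R$. The cost of a fixed partition is continuous in $(K,\theta,x)$. Therefore every partition in the definition of $W_F(\theta,x)$ costs at least $F(x)$.

Now split the last block $(t_{k-1},\infty]$ of a partition at a point $t$. The cost changes by
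$$
F^{[1-\theta]}(x-t)-\big(1-F^{[\theta]}(t)\big)F^{[1-\theta]}(x-t_{k-1}).
$$
This is negative for large $t$, since the first term decays exponentially and the second only polynomially. Hence every partition costs strictly more than $F(x)$.

Finally, for each $k$, the cost extends continuously to the compact set of sequences $-\infty=t_0\le t_1\le\dots\le t_k=\infty$, and deleting repeated points does not increase it. The infimum over partitions with at most $k$ blocks is thus attained, and so it exceeds $F(x)$. \qed

\end{document}
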